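\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Disk}{\mathbf{D}}
\newcommand{\Sph}{\mathbf{S}^3}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\tikzset{bv/.style={circle,draw,fill=black,inner sep=1.4pt},
         wv/.style={circle,draw,fill=white,inner sep=1.4pt}}

\begin{document}

\title{Straightening the links of plabic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Fomin, P.~Pylyavskyy, E.~Shustin, and D.~Thurston proved that divides with move equivalent plabic graphs have isotopic links. We derive this theorem from an elementary fact: a monotone arc which is alone in a convex box can be replaced by its chord. We also give a condensed proof of their partial converse.
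\end{abstract}

\keywords{Divide, plabic graph, link equivalence, positive braid, quiver mutation.}

\maketitle

\section*{Introduction}

A real morsification of a plane curve singularity leaves a trace in the real plane: a nodal curve in a disk, called a \emph{divide}. N.~A'Campo \cite{AC1,AC2} associated a link to every divide, and showed that for a morsification one obtains the link of the singularity. A divide also gives rise to a quiver, and to a \emph{plabic graph} in the sense of A.~Postnikov~\cite{Pos}. S.~Fomin, P.~Pylyavskyy, E.~Shustin, and D.~Thurston~\cite{FPST} conjectured that for divides of morsifications, three equivalence relations coincide: isotopy of links, mutation equivalence of quivers, and move equivalence of plabic graphs. See R.~Casals~\cite{Cas} for recent progress on this conjecture.

The first main result of~\cite{FPST}, Corollary~9.10 there, states that move equivalence implies link equivalence, for arbitrary divides. The purpose of this note is to give a short and direct proof of it, see Theorem~\ref{th:first}.

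The original argument passes through the \emph{oriented divides} of W.~Gibson and M.~Ishikawa~\cite{GI}. Following M.~Hirasawa~\cite{Hir} and T.~Kawamura~\cite{Kaw}, one doubles a divide or a plabic graph to get a collection of immersed circles. One then shows that three kinds of moves on such collections preserve the link; for the move near the boundary, this takes a differentiability estimate for a family of curves passing through a cusp \cite[Proposition~8.4]{FPST}. Finally, each operation on plabic graphs is decomposed into these moves, and the link of a divide is compared with that of its double. Immersed curves are also the medium in the work of V.~Shende, D.~Treumann, H.~Williams, and E.~Zaslow~\cite{STWZ}, where the square move becomes a Legendrian isotopy, and in that of P.~Galashin and T.~Lam \cite[Section~4.2]{GL}, who use moves of oriented divides to straighten the strands of a reduced plabic graph.

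We dispense with this intermediate layer. We lift the plabic graph itself to the $3$-sphere, allowing the link to have corners. In the coordinates (position, heading), the part of the link affected by a move splits into at most four arcs, each of them monotone and confined to its own convex box. Linear interpolation pulls these arcs straight. For a square, the outcome is precisely A'Campo's link over a node, so a single observation gives both the invariance under square moves and the comparison with divides. Flips and tails yield to the same lemma. No doubling, no auxiliary moves, and no estimates are needed.

The second main result, \cite[Theorem~14.11]{FPST}, is a converse for divides which can be brought by triangle moves into scannable forms with positive-isotopic braids. We prove it as well, see Theorem~\ref{th:second}. Here we claim no new idea: the original proof is elementary, and we use the same local identities with less bookkeeping. Neither of our proofs invokes any result of~\cite{FPST}. We do not discuss the contact-geometric supplements in \cite[Section~10]{FPST}, on which the two results do not depend.

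\medskip
\begin{center}\textsc{Organization of the paper}\end{center}
\smallskip

Section~\ref{sec:defs} recalls the definitions. In Section~\ref{sec:links}, we construct the link of a plabic graph and prove the straightening lemma. Section~\ref{sec:moves} applies it to the local moves, completing the proof of the first theorem. Sections~\ref{sec:quivers}--\ref{sec:fences}, which only depend on Section~\ref{sec:defs}, contain the proof of the second.

\section{Divides and plabic graphs}
\label{sec:defs}

Let $\Disk\subset\CC$ be the closed unit disk, and let $\Sph=\{(z,w)\in\CC^2: |z|^2+|w|^2=1\}$. We write $(z,\theta)$ for the point of $\Sph$ with $w=\sqrt{1-|z|^2}\,e^{i\theta}$. Thus there is a circle over each interior point of~$\Disk$, and a single point over each point of~$\partial\Disk$. The \emph{lift} of an oriented smooth curve in $\Disk$ consists of the points $(z,\theta)$ where $z$ runs along the curve and $\theta$ is its \emph{heading}, i.e., the argument of its velocity. The lift inherits the orientation of the curve. All links below are oriented.

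\begin{definition}
A \emph{divide} $D$ is the image of a generic immersion of finitely many circles and intervals into~$\Disk$. It meets $\partial\Disk$ transversally, exactly at the endpoints of the intervals, and its only singularities are transversal double points in the interior, the \emph{nodes}. The \emph{regions} of $D$ are the components of $\Disk\setminus D$ which do not reach~$\partial\Disk$. As in~\cite{FPST}, the regions are required to be disks, and both $D$ and the union of the nodes and closed regions are required to be connected.

The link $L(D)$ is the union of the lifts of the branches of~$D$, each taken with both orientations. Divides with isotopic links are called \emph{link equivalent}.
\end{definition}

We give the components of $\Disk\setminus D$ \emph{signs} in chessboard fashion, so that the two sides of any arc of $D$ have opposite signs.

\begin{definition}
A \emph{plabic graph} is a connected graph embedded in~$\Disk$, considered up to isotopy, whose vertices are black or white, trivalent in the interior and univalent on the boundary. (A circle without vertices is allowed.) A face is \emph{internal} if it does not reach~$\partial\Disk$. We retain the following condition from~\cite{FPST}:
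\begin{itemize}
\item[$(*)$] if there are several internal faces, then each of them shares a bicolored edge with another one.
\end{itemize}
The \emph{local moves} are as follows.
\begin{itemize}
\item A \emph{flip} contracts an edge joining two interior vertices of the same color, and expands the resulting $4$-valent vertex in the other way, keeping the color.
\item A \emph{square move} reverses the colors of the corners of a quadrilateral face whose corners alternate in color. It is only permitted if any two consecutive faces around the square are distinct.
\item A \emph{tail} is an edge joining a boundary vertex to an interior one. A \emph{tail removal} erases a tail with both its endpoints, fusing the two remaining edges. Its inverse is a \emph{tail attachment}. The colors involved are arbitrary.
\end{itemize}
Two plabic graphs are \emph{move equivalent}, written $P\sim P'$, if they are related by local moves and simultaneous reversals of all colors.
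\end{definition}

\begin{remark}
\label{rem:star}
Condition $(*)$ survives every move, so we never need to check it. Indeed, flips and tail moves do not affect the bicolored edges between internal faces. A square move only affects edges bordering the square and its neighbors, and the sides of the square remain bicolored.
\end{remark}

\begin{definition}
To \emph{attach} a plabic graph to a divide~$D$, replace each node by a small square with corners of alternating colors, one on each of the four arcs at that node, and color the endpoints of $D$ arbitrarily. The set of graphs so obtained is denoted~$\PP(D)$.
\end{definition}

The set $\PP(D)$ is closed under color reversal. Its members are related to each other by tail moves and square moves; the latter are permitted because consecutive faces around a node have opposite signs.

\section{Links of plabic graphs}
\label{sec:links}

Our links are piecewise smooth. They may have corners but no cusps, i.e., the two pieces at a corner must leave it in different directions. If the pieces of such a link vary smoothly with a parameter, always forming such a link, then the isotopy class does not change: round the corners, and apply isotopy extension.

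We always draw a plabic graph with smooth edges, transversal to~$\partial\Disk$, so that the three angles at each interior vertex are less than~$\pi$.

\begin{definition}
\label{def:link}
The link $\Lambda(P)$ of a plabic graph $P$ is constructed as follows. Lift each edge with both orientations. Over a boundary vertex, the two lifts meet, just as they do for a divide. The circle over an interior vertex $v$ contains three arriving and three departing headings, which alternate because of the condition on the angles. Join each arriving heading to the next departing one by an arc of this circle, going clockwise if $v$ is white, and counterclockwise if $v$ is black. These three arcs are disjoint, so we obtain a link.
\end{definition}

In other words, $\Lambda(P)$ records the position and heading of a traveler who walks along~$P$, pivoting on the spot to the right at white vertices, and to the left at black ones. One may think of it as the construction of~\cite{Kaw,FPST} with the distance between the doubled strands set to zero. We will not need to compare the two.

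The isotopy class of $\Lambda(P)$ does not depend on the drawing, since any two drawings are connected by a smooth family of drawings. (First make the edges near each interior vertex straight and equally spaced; then use an isotopy which moves small disks around these vertices rigidly.) The definition also makes sense when the edges are allowed to cross transversally, the lifts of crossing edges being disjoint. For a divide~$D$, it gives~$L(D)$.

\begin{definition}
A \emph{box} is a set $B=W\times I$ of points $(z,\theta)$, where $W$ is an open round disk whose closure lies in the interior of~$\Disk$, and $I$ is an open interval of length at most~$\pi$. We regard its closure $\overline B$ as a convex subset of $\CC\times\RR=\RR^3$. An arc in $\overline B$ is \emph{monotone} if some linear function on $\RR^3$ is weakly increasing and nonconstant along it. Its \emph{chord} is the straight segment with the same endpoints.
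\end{definition}

\begin{lemma}[Straightening]
\label{lem:straight}
Let $B$ be a box, and let $\alpha\subset\overline B$ be a monotone arc of a link~$\Lambda$. Suppose that the interior of the chord of $\alpha$ lies in~$B$, and that $\Lambda\setminus\alpha$ does not meet~$B$. Then replacing $\alpha$ by its chord does not change the isotopy class of~$\Lambda$.
\end{lemma}

\begin{proof}
Parametrize $\alpha$ and its chord $c$ by $t\in[0,1]$ at constant speed, and set
\[
\alpha_s(t)=(1-s)\,\alpha(t)+s\,c(t),\qquad 0\le s\le 1.
\]
Let $s>0$. The linear function that increases along $\alpha$ has positive one-sided derivatives along~$\alpha_s$, so $\alpha_s$ is embedded and has no cusps. By convexity, $\alpha_s$ lies in $B$ except for its endpoints, where it points strictly into~$B$. Since $\Lambda\setminus\alpha$ avoids~$B$, the arc $\alpha_s$ neither meets it nor forms a cusp with it.
\end{proof}

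Note that the arcs $\alpha_s$ need not be lifts of plane curves.

\section{Local moves and link equivalence}
\label{sec:moves}

In each of the three proofs below, we draw the relevant fragment of the graph inside a small round disk~$W$, as shown in Figure~\ref{fig:windows}. After a translation, rotation, and rescaling of the coordinate $z=x+iy$, with headings measured accordingly, we have $W=\{|z|<2\}$. We then exhibit disjoint boxes over~$W$, with one arc in the closure of each. No such arc can enter another box, so Lemma~\ref{lem:straight} can be applied to them one at a time.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.54]
\begin{scope}
\draw[dotted] (0,0) circle (2);
\draw (-1,-1) rectangle (1,1);
\draw (-1,1)--(-1.41,1.41) (1,-1)--(1.41,-1.41);
\draw[very thick,->] (-1.41,-1.41)--(-1,-1)--(-1,1)--(1,1)--(1.6,1.6);
\node[bv] at (-1,-1){}; \node[bv] at (1,1){};
\node[wv] at (-1,1){}; \node[wv] at (1,-1){};
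\node at (0,-2.7){square};
\end{scope}
\begin{scope}[xshift=5.6cm]
\draw[dotted] (0,0) circle (2);
\draw (-1,0)--(1,0) (1.82,.82)--(1,0)--(1.82,-.82) (-1.82,.82)--(-1,0)--(-1.82,-.82);
\node[wv] at (-1,0){}; \node[wv] at (1,0){};
\node at (0,-2.7){$s=0$};
\end{scope}
\begin{scope}[xshift=10cm]
\draw[dotted] (0,0) circle (2);
\draw[dashed] (-.5,-.5) rectangle (.5,.5);
\draw (.5,.5)--(1.41,1.41) (-.5,.5)--(-1.41,1.41) (-.5,-.5)--(-1.41,-1.41) (.5,-.5)--(1.41,-1.41);
\node at (1.35,.65){$\scriptstyle\ell_0$}; \node at (-1.35,.65){$\scriptstyle\ell_1$};
\node at (-1.35,-.65){$\scriptstyle\ell_2$}; \node at (1.35,-.65){$\scriptstyle\ell_3$};
\node at (0,-2.7){$s=1/2$};
\end{scope}
\begin{scope}[xshift=14.4cm]
\draw[dotted] (0,0) circle (2);
\draw (0,-1)--(0,1) (.82,1.82)--(0,1)--(-.82,1.82) (.82,-1.82)--(0,-1)--(-.82,-1.82);
\node[wv] at (0,-1){}; \node[wv] at (0,1){};
\node at (0,-2.7){$s=1$};
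\end{scope}
\begin{scope}[xshift=20cm]
\draw[dotted] (0,0) circle (2);
\draw (-1.41,1.41)--(0,0)--(1.41,1.41) (0,0)--(0,-2) (-.15,-1)--(.15,-1);
\node[wv] at (0,0){}; \node at (.5,-1){$q$};
\node at (0,-2.7){tail};
\end{scope}
\end{tikzpicture}
\caption{The disk $W$ for a square, for three stages of a flip, and for a tail.}
\label{fig:windows}
\end{figure}

\begin{proposition}
\label{pr:square}
Replacing a square face with alternating colors by a node does not change the isotopy class of the link. In particular, neither does a square move.
\end{proposition}

\begin{proof}
Draw the square with corners $\pm1\pm i$, and with its four legs on the diagonals. A traveler who enters $W$ from the southwest turns left and right alternately. Hence he follows two sides of the square, going north and then east or vice versa, and exits in the northeast. His heading stays in $[0,\pi/2]$, and $x+y$ weakly increases. The chord of this arc of the link is the lift of the diagonal, with constant heading~$\pi/4$.

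By symmetry, the link over $\overline W$ consists of four such arcs, one for each of the boxes $W\times(j\pi/2,\,(j+1)\pi/2)$. Straightening them, we get the lifts of both diagonals with both orientations. This is the link over a node.
\end{proof}

\begin{proposition}
\label{pr:flip}
A flip does not change the isotopy class of $\Lambda(P)$.
\end{proposition}

\begin{proof}
For $0\le s\le1$, number the corners $\pm(1-s)\pm is$ of a rectangle by $j\in\mathbb{Z}/4$, counterclockwise, starting with $j=0$ at the upper right. Let $\ell_j$ be the ray leaving the $j$th corner with heading $\theta_j=\pi/4+j\pi/2$. At $s=0$ and $s=1$, the rectangle collapses to a segment. Together with the rays, these two segments depict the graph before and after the flip.

In both pictures, a traveler arriving along $\ell_j$ departs along $\ell_{j+1}$ if the two vertices are white, and along $\ell_{j-1}$ if they are black. In between, his heading changes monotonically by~$\pi/2$. So the eight lifts of the rays, which lie at the levels $\theta=\theta_k$, are joined by four monotone arcs, one for each of the boxes $W\times(\theta_k,\theta_k+\pi/2)$. Straighten these arcs.

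The resulting configuration of eight lifted rays and four chords makes sense for every~$s$. It is always embedded: the chords cross different boxes, while the level $\theta_k$ only contains lifts of the disjoint rays $\ell_k$ and~$\ell_{k+2}$. Letting $s$ run from $0$ to~$1$, and dragging the edges outside $W$ along with the rays, we obtain the required isotopy.
\end{proof}

\begin{proposition}
\label{pr:tail}
A tail removal does not change the isotopy class of $\Lambda(P)$.
\end{proposition}

\begin{proof}
Place the interior vertex $v$ of the tail at~$0$, with the tail leaving it southward and the other two edges northwest and northeast. The points of $\Sph$ over the part of the tail between $q=-i$ and $\partial\Disk$ form a disk, namely a cylinder with one end collapsed. The link meets this disk in a diameter, whose endpoints are $(q,\pm\pi/2)$. Push the diameter across one half of the disk, onto the semicircle $\{q\}\times[-\pi/2,\pi/2]$ if $v$ is white, or onto $\{q\}\times[\pi/2,3\pi/2]$ if $v$ is black.

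The traveler who visits the tail comes from the northwest if $v$ is white, and from the northeast if $v$ is black. So in either case, the link over $\overline W$ now consists of two arcs. Along one of them, $x$ weakly increases and $\theta\in[-\pi/2,\pi/2]$. Along the other, $x$ weakly decreases and $\theta\in[\pi/2,3\pi/2]$. If we instead erase the tail and round the corner at~$v$, we get two arcs with the same description and the same endpoints. Straightening makes the two links identical.
\end{proof}

\begin{theorem}[{\cite[Corollary~9.10]{FPST}}]
\label{th:first}
Let $D_1$ and $D_2$ be any divides. If $P_1\in\PP(D_1)$ and $P_2\in\PP(D_2)$ are move equivalent, then the oriented links $L(D_1)$ and $L(D_2)$ are isotopic.
\end{theorem}

\begin{proof}
Color reversal takes local moves to local moves and preserves $\PP(D_2)$, so we may assume that $P_1$ and $P_2$ are related by local moves alone. By Propositions~\ref{pr:square}--\ref{pr:tail}, $\Lambda(P_1)$ is isotopic to~$\Lambda(P_2)$. By Proposition~\ref{pr:square}, applied at every node, $\Lambda(P_j)$ is isotopic to $L(D_j)$ for $j=1,2$.
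\end{proof}

\begin{remark}
If the divides come from real morsifications, then $L(D_1)$ and $L(D_2)$ are the links of the respective singularities~\cite{AC2}. The conclusion then says that these singularities are topologically equivalent.
\end{remark}

\section{Quivers}
\label{sec:quivers}

A \emph{quiver} is a finite directed graph without loops or oriented $2$-cycles, considered up to reversal of all arrows. The \emph{mutation} at a vertex $F$ adds an arrow $E\to E'$ for each path $E\to F\to E'$, reverses the arrows at~$F$, and cancels oriented $2$-cycles.

\begin{definition}
The vertices of the quiver $Q(D)$ are the nodes and regions of the divide~$D$. It has an arrow for each arc separating two regions, and one for each corner of a region, directed according to the rule $\text{node}\to{+}\to{-}\to\text{node}$.

The vertices of the quiver $Q(P)$ are the internal faces of the plabic graph~$P$. Each bicolored edge between two distinct internal faces is crossed by an arrow having the black endpoint on its right. Oriented $2$-cycles are then cancelled.
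\end{definition}

The following facts are well known, cf.\ \cite{Pos}, \cite[Section~7.1]{FWZ}, and \cite[Section~6]{FPST}. We check them using half-arrows, a device familiar from~\cite{FG}.

\begin{proposition}
\label{pr:quivers}
Move equivalent plabic graphs have mutation equivalent quivers. For any divide~$D$, there is $P\in\PP(D)$ with $Q(P)=Q(D)$.
\end{proposition}

\begin{proof}
Surround each interior vertex by a cycle of three half-arrows crossing its edges, clockwise if it is black and counterclockwise if it is white. Adding them up, and keeping the arrows between distinct internal faces, we get~$Q(P)$.

Flips and tail moves do not change~$Q(P)$, and color reversal reverses all arrows. Consider a square move at~$F$. The arrows across the sides of $F$ point in and out alternately, and none of them cancel since consecutive neighbors of $F$ are distinct. Hence the paths $E\to F\to E'$ correspond to corners of~$F$. The move reverses the arrows at~$F$. At each corner, it also turns the half-arrow $E'\to E$ into a half-arrow $E\to E'$, a net gain of one arrow. This is the mutation at~$F$.

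For the second claim, direct each arc of $D$ so that the sign $+$ is on its left. Incoming and outgoing arcs alternate around a node, so we can color each corner of its square black if an arc starts there, and white if an arc ends there. The arrows then cross the arcs from $+$ to~$-$, and the cycle around each corner is $\text{node}\to{+}\to{-}\to\text{node}$.
\end{proof}

\section{Plabic fences and triangle moves}
\label{sec:fences}

For a word $u$ in the letters $\sigma_1,\dots,\sigma_{k-1}$, let $\overline u$ denote the same word read backwards.

\begin{definition}
A divide $S$ is \emph{scannable} if it is presented as $k$ strands running from left to right and crossing each other, where at each side some disjoint pairs of adjacent ends are joined by caps and the other ends lie on~$\partial\Disk$. Record a crossing or a cap between the $i$th and $(i+1)$st strands from the bottom by the letter~$\sigma_i$. The left caps, the crossings, and the right caps then give three words $l,b,r$. Following O.~Couture and B.~Perron~\cite{CP}, set $\beta(S)=l\,b\,r\,\overline b$.
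\end{definition}

\begin{definition}
Two positive braid words are \emph{positive-isotopic} if they are related by Artin's relations, cyclic shifts, and positive Markov moves and their inverses. A positive Markov move adds a $(k+1)$st strand and inserts one letter $\sigma_k$ anywhere in the word.

A \emph{triangle move} on a divide pushes one side of a triangular region across the opposite node.
\end{definition}

\begin{definition}[{\cite[Section~12]{FPST}}]
A \emph{plabic fence} consists of $k$ horizontal strands with endpoints on~$\partial\Disk$, joined by vertical rungs. We identify it with the word listing its rungs from left to right. A rung between the strands $i$ and $i+1$ is written $\sigma_i$ if it is black at the bottom and white at the top, and $\tau_i$ if it has the opposite colors. The strands cut the disk into \emph{rows}.
\end{definition}

The next lemma collects the local identities of \cite[Sections~12--13]{FPST}. A similar calculus of pairs of positive braids appears in the work of L.~Shen and D.~Weng~\cite{SW}.

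\begin{lemma}
\label{lem:fence}
The following operations on a plabic fence are realized by local moves:
\begin{itemize}
\item[(i)] exchanging adjacent letters $\sigma_i$ and $\tau_j$;
\item[(ii)] applying one of Artin's relations to the $\sigma$'s, or to the $\tau$'s;
\item[(iii)] changing the first or last letter from $\sigma_i$ to $\tau_i$, or back;
\item[(iv)] deleting the top strand and its rung, if it meets only one rung.
\end{itemize}
Operations {\rm(i)} and {\rm(ii)} use no tail moves.
\end{lemma}

\begin{proof}
(i) This is a square move if $i=j$, a flip if $|i-j|=1$, and an isotopy otherwise.

(ii) Distant letters commute by isotopy. The braid relation is shown in Figure~\ref{fig:braid}; for the $\tau$'s, reverse the colors.

(iii) Each end of the rung carries a tail. Remove it, and reattach it with the other color.

(iv) Remove the left half of the top strand. The right half and the rung now form a tail; remove it too.

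It remains to see that the square moves are permitted. Two consecutive neighbors of the square either lie in adjacent rows or, in case~(ii), lie in the same row on opposite sides of the three rungs. In a fence, such faces are distinct.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.72]
\begin{scope}
\foreach \y in {0,1,2} \draw (0,\y)--(3,\y);
\draw (.5,0)--(.5,1) (1.5,1)--(1.5,2) (2.5,0)--(2.5,1);
\node[bv] at (.5,0){}; \node[bv] at (1.5,1){}; \node[bv] at (2.5,0){};
\node[wv] at (.5,1){}; \node[wv] at (1.5,2){}; \node[wv] at (2.5,1){};
\node at (3.75,1){$\sim$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw (0,0)--(3,0) (0,2)--(3,2) (0,1)--(1,1)--(1.5,1.5)--(2,1)--(3,1)
      (1,1)--(1.5,.5)--(2,1) (1.5,0)--(1.5,.5) (1.5,1.5)--(1.5,2);
\node[bv] at (1.5,0){}; \node[bv] at (1.5,.5){}; \node[bv] at (1.5,1.5){};
\node[wv] at (1,1){}; \node[wv] at (2,1){}; \node[wv] at (1.5,2){};
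\node at (3.75,1){$\sim$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw (0,0)--(3,0) (0,2)--(3,2) (0,1)--(1,1)--(1.5,1.5)--(2,1)--(3,1)
      (1,1)--(1.5,.5)--(2,1) (1.5,0)--(1.5,.5) (1.5,1.5)--(1.5,2);
\node[bv] at (1.5,0){}; \node[wv] at (1.5,.5){}; \node[wv] at (1.5,1.5){};
\node[bv] at (1,1){}; \node[bv] at (2,1){}; \node[wv] at (1.5,2){};
\node at (3.75,1){$\sim$};
\end{scope}
\begin{scope}[xshift=13.5cm]
\foreach \y in {0,1,2} \draw (0,\y)--(3,\y);
\draw (.5,1)--(.5,2) (1.5,0)--(1.5,1) (2.5,1)--(2.5,2);
\node[bv] at (.5,1){}; \node[bv] at (1.5,0){}; \node[bv] at (2.5,1){};
\node[wv] at (.5,2){}; \node[wv] at (1.5,1){}; \node[wv] at (2.5,2){};
\end{scope}
\end{tikzpicture}
\caption{From $\sigma_1\sigma_2\sigma_1$ to $\sigma_2\sigma_1\sigma_2$ by a flip, a square move, and a flip.}
\label{fig:braid}
\end{figure}

\begin{theorem}[{\cite[Theorem~14.11]{FPST}}]
\label{th:second}
Suppose that triangle moves and isotopies transform the divides $D_1,D_2$ into scannable divides $S_1,S_2$ such that $\beta(S_1)$ and $\beta(S_2)$ are positive-isotopic. Then any $P_1\in\PP(D_1)$ and $P_2\in\PP(D_2)$ are move equivalent, and the quivers $Q(D_1)$ and $Q(D_2)$ are mutation equivalent.
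\end{theorem}

\begin{proof}
For a word $u$ in the $\sigma$'s, let $u^\tau$ be the same word in the $\tau$'s. The square attached to a crossing $\sigma_i$ can be taken to be the pair of rungs $\sigma_i\tau_i$. By Lemma~\ref{lem:fence}(i), a sequence of crossings $u$ therefore gives the piece of fence $u\,u^\tau$, up to moves.

A triangle move replaces the crossings $u=\sigma_1\sigma_2\sigma_1$ by $v=\sigma_2\sigma_1\sigma_2$. Two applications of~(ii) turn $u\,u^\tau$ into $v\,v^\tau$, cf.\ \cite[Remark~14.6]{FPST}. Although this piece sits inside a larger graph, the square moves are still permitted. Indeed, its outer faces in adjacent rows have opposite signs; and in each use of~(ii), the faces on one side are closed off by the other three rungs. Thus the graphs in $\PP(D_j)$ are move equivalent to those in~$\PP(S_j)$.

Next, let $S$ be scannable, with words $l,b,r$, and let $P\in\PP(S)$. Attaching two tails to each cap turns it into a rung~$\sigma_i$. Hence
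\[
P\ \sim\ l\,b\,b^\tau r\ \sim\ l\,b\,r\,b^\tau\ \sim\ l\,b\,r\,\overline b=\beta(S).
\]
In the last step, we repeatedly change the final letter into a $\sigma$ by~(iii), and move it to the left of the remaining $\tau$'s by~(i).

Finally, the fences $\beta(S_1)$ and $\beta(S_2)$ are move equivalent. Artin's relations and Markov moves are covered by (ii) and~(iv), and cyclic shifts by
\[
u\,\sigma_i\ \sim\ u\,\tau_i\ \sim\ \tau_i\,u\ \sim\ \sigma_i\,u .
\]
Therefore $P_1\sim P_2$. The statement about quivers follows from Proposition~\ref{pr:quivers}.
\end{proof}

\begin{remark}
Both theorems remain valid if divides are also identified with their mirror images. Reflecting a divide transforms its link by $(z,w)\mapsto(\bar z,\bar w)$, which is a rotation of~$\Sph$. Reflecting a scannable divide in a vertical line replaces $l\,b\,r\,\overline b$ by its cyclic shift $r\,\overline b\,l\,b$.
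\end{remark}

\end{document}
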